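\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\pml}{p^{\mathrm{PML}}}
\newcommand{\apml}{p^{\mathrm{PML},\beta}}

\begin{document}

\title{On the Optimal Competitive Analysis of Profile Maximum Likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that some estimator based on the profile of $n$ observations has accuracy $\varepsilon$ and failure probability $\delta$. Han and Shiragur proved that the profile maximum likelihood (PML) distribution then has accuracy $2\varepsilon$, up to a discretization error, and failure probability $\delta^{1-c}\exp(c'n^{1/3+c})$ for every fixed $c>0$. We prove that it has accuracy $2\varepsilon$ and failure probability at most $\delta\exp(Cn^{1/3})$, where $C$ is an absolute constant. This bound is optimal up to the value of $C$ for all $\delta\ge e^{-cn}$. Moreover, no plug-in rule that is chosen without knowing the property has an amplification factor $\exp(o(n^{1/3}))$.

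The proof uses the majorization order on profiles to reduce the problem to one sum over integer partitions. Our estimate of this sum also shows that the expected and worst-case redundancies of patterns are $\Theta(n^{1/3})$, which closes a polylogarithmic gap in universal compression.
\end{abstract}

\tableofcontents

\section{Introduction}
A symmetric property of a discrete distribution, such as its entropy or its support size, ignores the names of the symbols. It is natural to estimate such a property from the \emph{profile} of the sample, the multiset of observed frequencies. The profile maximum likelihood (PML) distribution \cite{OSVZ04} maximizes the probability of the observed profile, and can be plugged into any symmetric property.

The general guarantees for this method compare it with the best estimator designed for the property at hand. If that estimator has accuracy $\varepsilon$ and failure probability $\delta$, then Acharya, Das, Orlitsky and Suresh \cite{ADOS17} showed that PML has accuracy $2\varepsilon$ and failure probability $\delta\exp(3\sqrt n)$. Han and Shiragur \cite{HS21} obtained
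\begin{equation}\label{eq:old}
\text{accuracy } 2\varepsilon+\varepsilon' \quad\text{and failure probability}\quad \delta^{1-c}\exp(c'n^{1/3+c})
\end{equation}
for every $c>0$. Here $c'$ depends on $c$, and $\varepsilon'$ is a modulus of continuity of the property. Han \cite{Han21} showed that the exponent $1/3$ cannot be lowered by a constant. These results leave a factor $n^{o(1)}$ undetermined in the exponent. They also leave open whether the smaller power of $\delta$ and the term $\varepsilon'$ are needed in order to go below $\exp(3\sqrt n)$.

We settle these questions. Our contributions are the following.
\begin{enumerate}
\item PML has accuracy $2\varepsilon$ and failure probability at most $\delta\exp(Cn^{1/3})$. This holds for every $\delta$ and every class of distributions, with no continuity assumption.
\item The factor $\exp(\Theta(n^{1/3}))$ is necessary in two senses. Every plug-in rule incurs it on some symmetric property, and PML incurs it at every $\delta\ge e^{-cn}$, up to the point where its failure probability is a constant.
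\item The redundancy of patterns of i.i.d.\ sequences is $\Theta(n^{1/3})$. To our knowledge, the best earlier upper bound was $O(n^{1/3}\log^{4/3}n)$ \cite{ADJOS13,Tang22}.
\end{enumerate}

\subsection{Our Techniques}
\noindent\textbf{A weighted union bound.} The argument of \cite{ADOS17} shows that each profile on which PML fails has probability $O(\delta)$, and then counts profiles. We improve the first step. By Muirhead's inequality, making the frequencies of a pattern more unequal increases its probability under all distributions at once. Hence, if two distributions both give some mass to a profile $\phi$, they overlap on every profile that majorizes $\phi$. A good estimator limits this overlap. It follows that a bad profile has probability at most $2\delta w(\phi)$, for an explicit weight $w(\phi)\le 1$ that depends only on $\phi$. No distribution is approximated, so nothing is lost in $\delta$ or $\varepsilon$.

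\vspace{1.5mm}
\noindent\textbf{Summing the weights.} We divide the profiles into $\exp(O(n^{1/3}))$ classes. We then show that a typical member of a class can be repaired cheaply so that it majorizes a given member. Frequencies near $t$ are grouped in cells of width about $\sqrt t$, and a cell containing $k$ frequencies contributes about $k^{1/4}$ to the exponent. It matters that $1/4<1/3$: the contributions of the dyadic ranges of $t$ then decay geometrically away from $t=n^{2/3}$, and no factor $\log n$ appears.

\vspace{1.5mm}
\noindent\textbf{Lower bounds.} Against a general plug-in rule, we give each of $\Theta(n^{1/3})$ symbols one of three nearby probabilities. The likelihood of the middle value is dominated by those of the outer values, so the rule cannot identify the symbols that have the middle value. To reach smaller $\delta$ for PML, we use one heavy symbol to set the error of a test, and $\Theta(n^{1/3})$ light symbols on which the likelihood overfits.

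\subsection{Related Work}
The competitive analysis of \cite{ADOS17} was applied to further problems in \cite{HO19}. A distribution-dependent version appears in \cite{HO20}; its worst-case exponent remains of order $\sqrt n$. The bound \eqref{eq:old}, proved by chaining coverings of the space of distributions, is the closest earlier result. Charikar, Jiang, Shiragur and Sidford \cite{CJSS22} attained a bound of the same form in polynomial time. We do not address computation.

Han \cite{Han21} proved a lower bound $\exp(\Omega(n^{1/3-c}))$ on the amplification factor of PML, for every $c>0$. He derived it from a lower bound for plug-in rules that are assumed to estimate the sorted distribution well. We use his idea of letting the property depend on the hard distribution. Our bound has no loss in the exponent and makes no assumption on the rule.

For the worst-case redundancy of patterns, Orlitsky, Santhanam and Zhang \cite{OSZ04} proved the bounds $\Omega(n^{1/3})$ and $O(\sqrt n)$. Acharya, Das and Orlitsky \cite{ADO12} placed the expected redundancy between $0.3n^{1/3}$ and $n^{1/3}\log^2n$ bits. The upper bounds in \cite{ADJOS13} are $O(n^{1/3}\log^{4/3}n)$ in expectation and $O(n^{1/3}\log^4n)$ in the worst case. Tang \cite{Tang22} lowered the second to match the first.

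Several of our tools are classical. Cells of width about $\sqrt t$ are standard in this area \cite{ADO12,HS21}. Our adaptive bisection follows Birman and Solomyak \cite{BS67}. Our concentration bound combines Efron's monotonicity theorem \cite{Efron65} with a martingale argument of the kind used by Pemantle and Peres \cite{PP14}.

\subsection{Organization}
Section \ref{sec:prelim} gives the definitions and Section \ref{sec:main} states the results. We prove the upper bounds in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. Appendix \ref{app:aux} collects auxiliary facts, and Appendix \ref{app:main} proves three lemmas from Section \ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
All distributions are on $\NN=\{1,2,\dots\}$. We write $\bP_p$ and $\bE_p$ for probability and expectation under $n$ i.i.d.\ observations from $p$. Logarithms are natural, and $x_+=\max\{x,0\}$. The letters $c$ and $C$ denote positive absolute constants that may change between occurrences. We write $a\asymp b$ if $cb\le a\le Cb$.

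\subsection{Profiles and Majorization}
\begin{definition}[Profile]
The profile $\phi$ of a sample is the multiset of its nonzero symbol counts. These counts are the \emph{parts} of $\phi$, and $\phi_t$ is the number of parts equal to $t$. The set of profiles of samples of size $n$ is $\Phi_n$, and $\bP(p,\phi)$ is the probability of $\phi$ under $p$.
\end{definition}

\begin{definition}[PML]
Let $\calM$ be a class of distributions and let $\beta\in(0,1]$. Given $\phi$, a $\beta$-approximate PML distribution is any $\apml\in\calM$ with $\bP(\apml,\phi)\ge\beta\sup_{q\in\calM}\bP(q,\phi)$. For $\beta=1$ we write $\pml$.
\end{definition}

As in \cite{HS21}, errors are measured by a pseudo-metric $d$ on $\calM$. A loss $L$ is \emph{compatible} with $d$ if $d(p,q)\le L(a,p)+L(a,q)$ for all $p,q\in\calM$ and all actions $a$. For a property $f$, we take $d(p,q)=|f(p)-f(q)|$ and $L(a,p)=|a-f(p)|$.

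The \emph{pattern} of a sample is the partition of $\{1,\dots,n\}$ into sets of positions that carry the same symbol. The number of patterns with profile $\phi$ is
\begin{equation}\label{eq:W}
W(\phi)=\frac{n!\,V(\phi)}{\prod_{u\in\phi}u!},\qquad\text{where}\quad V(\phi)=\frac1{\prod_t\phi_t!}.
\end{equation}
Sums and products over $u\in\phi$ are taken with multiplicity, and $W(S)=\sum_{\phi\in S}W(\phi)$. If $\phi$ has parts $u_1,\dots,u_K$, then
\begin{equation}\label{eq:pattern}
\frac{\bP(p,\phi)}{W(\phi)}=\sum_{j_1,\dots,j_K\text{ distinct}}p_{j_1}^{u_1}\cdots p_{j_K}^{u_K}.
\end{equation}

\begin{definition}[Majorization]
For a finite multiset $\phi$, let $F_\phi(t)=\sum_{u\in\phi}(u-t)_+$. We write $\psi\succeq\phi$ if $\psi$ and $\phi$ have the same number of parts and the same sum, and $F_\psi(t)\ge F_\phi(t)$ for all $t\in\bR$. For $\phi\in\Phi_n$, let
\[
\Up(\phi)=\{\psi\in\Phi_n:\psi\succeq\phi\},\qquad w(\phi)=\frac{W(\phi)}{W(\Up(\phi))}.
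\]
\end{definition}
For multisets of integers, $F_\phi$ is linear between consecutive integers. Inequalities between such functions therefore need only be checked at integers.

\section{Main Results}\label{sec:main}
Our main result is the following competitive guarantee.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following holds. Let $\calM$ be a class of distributions, $d$ a pseudo-metric on $\calM$, and $L$ a compatible loss. Suppose that a possibly randomized estimator $\widehat T$ uses only the profile of $n$ observations and satisfies
\begin{equation}\label{eq:assumption}
\bP_p\big(L(\widehat T,p)\ge\varepsilon\big)\le\delta\qquad\text{for all }p\in\calM.
\end{equation}
Then every $\beta$-approximate PML distribution over $\calM$ satisfies
\[
\bP_p\big(d(\apml,p)\ge2\varepsilon\big)\le\frac{\delta}{\beta}\exp(Cn^{1/3})\qquad\text{for all }p\in\calM.
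\]
\end{theorem}

The hypothesis is that of \cite[Theorem 1]{HS21}. Since there is no term $\varepsilon'$, the theorem also applies to discontinuous properties, and in particular to testing. For properties that have a stable estimator, it gives the next bound.

\begin{corollary}\label{cor:property}
Suppose that a profile-based estimator of a property $f$ has bias at most $b$ on $\calM$, and changes by at most $s/n$ when one observation is changed, where $s>0$. Then for every $p\in\calM$ and $\alpha\in(0,1)$, with probability at least $1-\alpha$,
\[
|f(\apml)-f(p)|\le2b+Cs\left(n^{-1/3}+\sqrt{\frac{\log(1/(\alpha\beta))}{n}}\right).
\]
\end{corollary}

Theorem \ref{thm:main} follows from an estimate that involves only integer partitions.

\begin{theorem}\label{thm:sum}
For every $n\ge1$, we have $Z_n:=\sum_{\phi\in\Phi_n}w(\phi)\le\exp(Cn^{1/3})$.
\end{theorem}

This estimate also determines the order of the expected and worst-case redundancies
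\[
\overline R_n=\inf_Q\sup_p\bE_p\log\frac{\bP(p,\phi)}{Q(\phi)},\qquad
\widehat R_n=\inf_Q\sup_p\max_{\phi\in\Phi_n}\log\frac{\bP(p,\phi)}{Q(\phi)},
\]
where $Q$ ranges over distributions on $\Phi_n$. Patterns with the same profile are equally likely, so these are also the redundancies of patterns.

\begin{corollary}\label{cor:redundancy}
Both $\overline R_n$ and $\widehat R_n$ are $\Theta(n^{1/3})$.
\end{corollary}

We turn to lower bounds. A \emph{plug-in rule} is any map $\widehat p$, possibly randomized, from samples of size $n$ to distributions.

\begin{theorem}\label{thm:plugin}
There is an absolute constant $c>0$ such that the following holds for all large $n$. For every plug-in rule $\widehat p$, there is a symmetric property $f$, defined on all distributions, such that:
\begin{enumerate}
\item $f$ has an unbiased profile-based estimator $\widehat f$ that changes by at most $1/n$ when one observation is changed. In particular, $\bP_q(|\widehat f-f(q)|\ge\varepsilon)\le2e^{-2n\varepsilon^2}$ for all $q$ and $\varepsilon>0$.
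\item For some $p$ supported on $\{1,\dots,\lfloor n^{1/3}\rfloor\}$, we have $\bP_p\big(|f(\widehat p)-f(p)|\ge cn^{-1/3}\big)\ge c$.
\end{enumerate}
\end{theorem}

Thus the term $n^{-1/3}$ in Corollary \ref{cor:property} is unavoidable. Taking $\varepsilon$ to be a small multiple of $n^{-1/3}$ shows that every plug-in rule amplifies the failure probability by $\exp(\Omega(n^{1/3}))$. This remains true if $2\varepsilon$ is relaxed to any fixed multiple of $\varepsilon$. Our last result shows that the factor for PML does not shrink when $\delta$ is much smaller.

\begin{theorem}\label{thm:range}
There is an absolute constant $c>0$ such that the following holds for all large $n$, all $\delta\in[e^{-cn},1]$, and any fixed way of breaking ties in PML. There are a compact class $\calM$ on a finite alphabet, a symmetric property $f$, an accuracy $\varepsilon>0$, a profile-based estimator satisfying \eqref{eq:assumption}, and $p\in\calM$, such that
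\[
\bP_p\big(|f(\pml)-f(p)|\ge2\varepsilon\big)\ge c\min\{1,\ \delta\exp(cn^{1/3})\}.
\]
\end{theorem}

We have not tried to optimize the constants, and we claim no lower bound for $\delta<e^{-cn}$.

\section{Optimal Analysis of PML}\label{sec:upper}
We first deduce Theorem \ref{thm:main} and the corollaries from Theorem \ref{thm:sum}. The rest of the section proves Theorem \ref{thm:sum}.

\subsection{A Weighted Union Bound: Proof of Theorem \ref{thm:main}}
\begin{lemma}[Overlap lemma]\label{lem:overlap}
For all distributions $p,q$ and all $\phi\in\Phi_n$,
\[
\min\{\bP(p,\phi),\bP(q,\phi)\}\le w(\phi)\sum_{\psi\in\Phi_n}\min\{\bP(p,\psi),\bP(q,\psi)\}.
\]
\end{lemma}
\begin{proof}
Group the terms of \eqref{eq:pattern} by the set $\{j_1,\dots,j_K\}$, and apply Muirhead's inequality (Lemma \ref{lem:muirhead}) to each group. This gives $\bP(p,\psi)/W(\psi)\ge\bP(p,\phi)/W(\phi)$ for $\psi\succeq\phi$, and likewise for $q$. Hence
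\[
\min\{\bP(p,\psi),\bP(q,\psi)\}\ge\frac{W(\psi)}{W(\phi)}\min\{\bP(p,\phi),\bP(q,\phi)\}.
\]
Sum over $\psi\in\Up(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $p\in\calM$. Call $\phi$ \emph{bad} if some $q\in\calM$ satisfies $d(p,q)\ge2\varepsilon$ and $\bP(q,\phi)\ge\beta\,\bP(p,\phi)$. A $\beta$-approximate PML can fail only on a bad profile.

Let $\phi$ be bad, with witness $q$. By compatibility, every action has loss at least $\varepsilon$ at $p$ or at $q$. Given any profile, the conditional probabilities of the events $L(\widehat T,p)\ge\varepsilon$ and $L(\widehat T,q)\ge\varepsilon$ therefore add up to at least one. Applying \eqref{eq:assumption} to $p$ and $q$ gives
\[
\sum_\psi\min\{\bP(p,\psi),\bP(q,\psi)\}\le2\delta.
\]
By Lemma \ref{lem:overlap}, $\beta\,\bP(p,\phi)\le2\delta w(\phi)$. So the bad profiles have total probability at most $2\delta Z_n/\beta$, and Theorem \ref{thm:sum} completes the proof.
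\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:property}]
By Lemma \ref{lem:mcd}, condition \eqref{eq:assumption} holds with $\varepsilon=b+st$ and $\delta=2e^{-2nt^2}$ for any $t>0$. Apply Theorem \ref{thm:main} with $2nt^2=Cn^{1/3}+\log(2/(\alpha\beta))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:redundancy}]
Lemma \ref{lem:overlap} with $q=p$ gives $\bP(p,\phi)\le w(\phi)$. The choice $Q=w/Z_n$ then shows $\overline R_n\le\widehat R_n\le\log Z_n\le Cn^{1/3}$. The bound $\overline R_n=\Omega(n^{1/3})$ is proved in \cite{ADO12}.
\end{proof}

\subsection{Classes of Profiles}
\noindent\textbf{Bands and cells.} A \emph{scale} is a power of two $\ell\ge32$ with $\ell^2\le n$. Its \emph{band} is $\{\ell^2,\dots,4\ell^2-1\}$, and its \emph{precision} is the positive integer
\[
H_\ell=\min\{\ell,\lfloor n/\ell^2\rfloor\}.
\]
We cut this band into $3\ell$ \emph{cells} of $\ell$ consecutive integers. The singletons $\{1\},\dots,\{1023\}$ are also cells, and belong to no band. The cells are disjoint and cover $\{1,\dots,n\}$. Two cells $J,J'$, possibly equal, are \emph{neighbors} if their distance is at most $7(|J|+|J'|)$.

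Given a profile and an interval $I$, let $k_I$ be the number of parts in $I$, and let $s_I$ be their sum. Let $\calJ$ be the set of cells that lie in a band and contain a part. For $J\in\calJ$, put
\[
\bar k_J=\sum_{J'\text{ a neighbor of }J}k_{J'},\qquad\lambda_J=210+2\log\bar k_J.
\]

\noindent\textbf{Leaves.} Let $J$ be a cell in the band of scale $\ell$. Starting from $I=J$, we bisect an interval $I$ whenever $|I|\ge2$ and $k_I|I|^2>k_J^{1/4}\ell^2$. The final intervals are the \emph{leaves} of $J$. In particular, an empty cell is a single leaf. Every leaf $I$ of $J$ satisfies
\begin{equation}\label{eq:leaf}
k_I(|I|-1)^2\le k_J^{1/4}\ell^2.
\end{equation}
The next lemma bounds the costs that will arise.

\begin{lemma}\label{lem:budget}
For every profile, each $J\in\calJ$ has at most $5k_J^{1/4}$ leaves, and
\[
\sum_\ell H_\ell+\sum_{J\in\calJ}\lambda_J^2k_J^{1/4}\le Cn^{1/3}.
\]
\end{lemma}

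\noindent\textbf{Classes.} For a leaf $I$, let $S_I$ be the sum of the parts of its band that lie in $I$ or to the right of $I$. Let $I^+$ be the next leaf to the right in that band, with $S_{I^+}=0$ if there is none. Thus $s_I=S_I-S_{I^+}$. Two profiles in $\Phi_n$ belong to the same \emph{class} if they agree on:
\begin{enumerate}
\item[(i)] the count $k_J$ of every cell;
\item[(ii)] the leaves and their counts $k_I$;
\item[(iii)] the sum of the parts in every band;
\item[(iv)] the integer $\lfloor S_I/H_\ell\rfloor$, for every scale $\ell$ and every leaf $I$ in its band.
\end{enumerate}
The set $\calJ$ and the numbers $\bar k_J$ and $\lambda_J$ are constant on each class.

\begin{lemma}\label{lem:count}
There are at most $\exp(Cn^{1/3})$ classes.
\end{lemma}

\noindent\textbf{Fluctuations within a class.} Fix a class $\calC$, and give it the probability measure $\nu(\phi)=W(\phi)/W(\calC)$. For a leaf $I$ and $t\in\bR$, define
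\[
f_{I,t}(\phi)=\sum_{u\in\phi,\ u\in I}(u-t)_+,\qquad
g_{I,t}(s)=\bE\Big[\sum_{i=1}^{k_I}(X_i-t)_+\ \Big|\ \sum_{i=1}^{k_I}X_i=s\Big],
\]
where the $X_i$ are i.i.d.\ on $I$ with $\bP(X_i=u)$ proportional to $1/u!$. For a cell $J$ in the band of scale $\ell$, the \emph{discrepancy} of $\phi\in\calC$ is
\[
D_J(\phi)=\frac1\ell\ \max_{I\text{ a leaf of }J}\ \max_{t\in I}\big|f_{I,t}(\phi)-g_{I,t}(s_I(\phi))\big|.
\]
Both terms in the absolute value lie in $[0,k_J\ell]$, so $D_J\le k_J$. Also $D_J=0$ if $k_J\le1$, since the leaf sums then determine the parts in $J$.

\begin{lemma}\label{lem:fluct}
Each function $g_{I,t}$ is $1$-Lipschitz in $s$. Under $\nu$, conditionally on all leaf sums $(s_I)$, the variables $(D_J)_{J\in\calJ}$ are independent, and
\[
\bE_\nu\big[e^{\lambda D_J}\mid(s_I)\big]\le\exp\big(9\lambda^2k_J^{1/4}\big)\qquad\text{for all }\lambda\ge1.
\]
\end{lemma}

Lemmas \ref{lem:budget}--\ref{lem:fluct} are proved in Appendix \ref{app:main}.

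\subsection{A Repair Argument: Proof of Theorem \ref{thm:sum}}
Define the typical part of the class $\calC$ by
\[
\calC^\circ=\{\psi\in\calC:\ D_J(\psi)\le10k_J^{1/4}\text{ for all }J\in\calJ\}.
\]
By Lemma \ref{lem:fluct} with $\lambda=1$ and Markov's inequality, each condition has conditional probability at least $1/2$ given the leaf sums. Conditional independence and Lemma \ref{lem:budget} give
\begin{equation}\label{eq:typical}
W(\calC^\circ)\ge2^{-|\calJ|}W(\calC)\ge\exp(-Cn^{1/3})W(\calC).
\end{equation}

\begin{lemma}[Repair lemma]\label{lem:repair}
For every $\phi\in\calC$,
\[
W(\calC^\circ)\le W(\Up(\phi))\exp\Big(Cn^{1/3}+\sum_{J\in\calJ}\lambda_JD_J(\phi)\Big).
\]
\end{lemma}
\begin{proof}
Fix $\phi$. For a cell $J$ in a band, set $r_J=0$ if $k_J\le1$, and otherwise set
\[
r_J=\min\Big\{\lceil k_J/3\rceil,\ \big\lceil D_J(\phi)+10k_J^{1/4}\big\rceil\Big\}.
\]
Then $2r_J\le k_J$. Since $D_J\le k_J$, every $\psi\in\calC^\circ$ satisfies
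\begin{equation}\label{eq:r}
D_J(\phi)+D_J(\psi)\le6r_J.
\end{equation}
We transform $\psi\in\calC^\circ$ into a multiset $\psi^*$ in two stages.
\begin{enumerate}
\item For each scale $\ell$ and each cell $J$ in its band, take the parts of $\psi$ in $J$. Add $7\ell$ to each of the largest $r_J$, and subtract $7\ell$ from each of the smallest $r_J$.
\item For each scale $\ell$, consider the parts that started in its band. If there are at least two, add $3H_\ell$ to a currently largest one, and subtract $3H_\ell$ from a different, currently smallest one.
\end{enumerate}
A part that starts in band $\ell$ moves by at most $10\ell$ in total, so it stays in $[\ell^2/2,\,9\ell^2/2]$. The sum is unchanged, and hence $\psi^*\in\Phi_n$.

\medskip
\noindent\emph{Step 1: $\psi^*\succeq\phi$.} Fix a scale $\ell$. Let $\phi^\ell$ and $\psi^\ell$ be the multisets of parts of $\phi$ and $\psi$ in its band. They have the same size $K$ and the same sum. If $K\le1$ they are equal and are not changed, so suppose $K\ge2$.

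Let $t$ lie in a leaf $I$ of a cell $J$ in this band. Then
\[
F_{\phi^\ell}(t)=S_{I^+}(\phi)-tK'+f_{I,t}(\phi),
\]
where $K'$ is the number of parts of the band to the right of $I$. The same identity holds for $\psi$, with the same $K'$. By (iv), the two values of $S_{I^+}$ differ by at most $H_\ell$, and the two values of $s_I$ differ by at most $2H_\ell$. As $g_{I,t}$ is $1$-Lipschitz, \eqref{eq:r} gives
\begin{equation}\label{eq:deficit}
F_{\phi^\ell}(t)-F_{\psi^\ell}(t)\le3H_\ell+\ell\big(D_J(\phi)+D_J(\psi)\big)\le3H_\ell+6\ell r_J.
\end{equation}
At integers outside the band, the left side is zero.

In $J$, the first stage replaces $r_J$ pairs $u\ge v$ by $u+7\ell$ and $v-7\ell$. By convexity, such a replacement does not decrease $F$ anywhere. At $t\in J$, it increases $F(t)$ by
\[
7\ell-(t-u)_+-(v-t)_+\ge6\ell.
\]
By \eqref{eq:deficit}, the image $\psi'$ of $\psi^\ell$ after the first stage satisfies $F_{\psi'}\ge F_{\phi^\ell}-3H_\ell$ everywhere. By Lemma \ref{lem:muirhead}, the sum of its $m$ largest parts is at least that of $\phi^\ell$ minus $3H_\ell$. The second stage raises this sum by $3H_\ell$ for each $1\le m<K$, and preserves the total. The final image of $\psi^\ell$ therefore majorizes $\phi^\ell$.

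The function $F$ is additive under unions of multisets, and $\phi$ and $\psi$ have the same parts below $1024$. Adding over the bands gives $\psi^*\succeq\phi$.

\medskip
\noindent\emph{Step 2: the factorials.} Replacing a pair $u,v$ by $u+h,v-h$ multiplies $u!\,v!$ by at most $((u+h)/(v-h))^h$. In the first stage this is at most $(1+30/\ell)^{7\ell}\le e^{210}$. In the second stage it is at most $9^{3H_\ell}$. By Lemma \ref{lem:budget},
\begin{equation}\label{eq:factorials}
\prod_{u\in\psi^*}u!\le\exp\Big(Cn^{1/3}+210\sum_{J\in\calJ}r_J\Big)\prod_{u\in\psi}u!.
\end{equation}

\noindent\emph{Step 3: the preimages.} Carry out the transformation one part at a time, finishing the first stage before starting the second. Order the moves in a way that depends only on $\calC$ and $(r_J)$. The displacement $h_i\ne0$ of the $i$-th move then does not depend on $\psi$.

If the $i$-th move is a first-stage move from $J$, let $U_i$ be the set of integers within distance $7|J|$ of $J$, and let $M_i=\bar k_J$. For a second-stage move, let $U_i=\NN$ and $M_i=n$. In both cases the moved part lands in $U_i$, and just after the move at most $M_i$ parts lie in $U_i$. Indeed, during the first stage, any part in $U_i$ must have started in a neighbor of $J$.

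Suppose that a multiset $\chi'$ is obtained from $\chi$ by changing one part from $t-h_i$ to $t$. Then $\chi$ is determined by $\chi'$ and $t$, and $V(\chi)/V(\chi')=\chi'_t/\chi_{t-h_i}\le\chi'_t$. So, for any $\chi'$ that occurs just after move $i$, the sum of $V(\chi)$ over its possible predecessors is at most
\[
V(\chi')\sum_{t\in U_i}\chi'_t\le M_iV(\chi').
\]
There are $O(\log n)$ moves in the second stage. Working backwards through all the moves, we obtain for each $\chi\in\Phi_n$
\begin{equation}\label{eq:preimages}
\sum_{\psi\in\calC^\circ:\ \psi^*=\chi}V(\psi)\le V(\chi)\prod_iM_i\le V(\chi)\,n^{C\log n}\prod_{J\in\calJ}\bar k_J^{\,2r_J}.
\end{equation}

Combining Step 1 with \eqref{eq:W}, \eqref{eq:factorials} and \eqref{eq:preimages} yields
\[
W(\calC^\circ)\le W(\Up(\phi))\exp\Big(Cn^{1/3}+\sum_{J\in\calJ}\lambda_Jr_J\Big).
\]
Finally, $r_J\le D_J(\phi)+11k_J^{1/4}$, and Lemma \ref{lem:budget} bounds the sum of the terms $\lambda_Jk_J^{1/4}$.
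\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
By \eqref{eq:typical} and Lemma \ref{lem:repair}, every $\phi\in\calC$ satisfies
\[
w(\phi)\le\nu(\phi)\exp\Big(Cn^{1/3}+\sum_{J\in\calJ}\lambda_JD_J(\phi)\Big).
\]
Sum over $\phi\in\calC$ and condition on the leaf sums. Lemmas \ref{lem:fluct} and \ref{lem:budget} give
\[
\sum_{\phi\in\calC}w(\phi)\le\exp\Big(Cn^{1/3}+9\sum_{J\in\calJ}\lambda_J^2k_J^{1/4}\Big)\le\exp(Cn^{1/3}).
\]
The theorem now follows from Lemma \ref{lem:count}.
\end{proof}

\section{Lower Bound Constructions}\label{sec:lower}
Both constructions use the following consequence of the central limit theorem. If $N$ is binomial with parameters $(m,v)$, where $mv\to\infty$ and $v\to0$, then
\begin{equation}\label{eq:clt}
2\sqrt N-2\sqrt{mv}\ \longrightarrow\ Z\sim\mathcal N(0,1)
\end{equation}
in distribution, and hence in the bounded Lipschitz metric. This holds along every such sequence of parameters, so the convergence is uniform over the ranges used below.

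\subsection{General Plug-in Rules: Proof of Theorem \ref{thm:plugin}}
Let $A$ be a large integer, to be fixed later, and let $k=\lfloor(n/(100A^2))^{1/3}\rfloor$. Until $A$ is fixed, the constants $C$ do not depend on $A$, and $n$ is large in terms of $A$. For $1\le j\le k$, put
\[
y_j=2\pi A(k+j),\qquad\tau_j(y)=\Big(1-\frac{|y-y_j|}{\pi A}\Big)_+.
\]
The functions $\tau_j$ are positive on disjoint subintervals of $[2\pi Ak,5\pi Ak]$.

For $\xi\in\{-1,0,1\}^k$, define $p^\xi$ by $2\sqrt{np^\xi_j}=y_j+\pi\xi_j$ for $j\le k$, and place the remaining mass on symbol $k+1$. Since $np^\xi_j\le40A^2k^2$ for $j\le k$, the remaining mass is at least $0.6$.

\medskip
\noindent\textbf{A three-point inequality.} Fix $j$ and all coordinates of $\xi$ except $\xi_j$. Let $P_-,P_0,P_+$ be the three resulting mass functions of the sample. Let $R\ge0.6n$ be the value of $np^\xi_{k+1}$ when $\xi_j=0$. At a sample with counts $N_1,\dots,N_{k+1}$,
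\[
\frac{P_+P_-}{P_0^2}=\Big(1-\frac{\pi^2}{y_j^2}\Big)^{2N_j}\left(\frac{(R-\pi^2/4)^2-\pi^2y_j^2/4}{R^2}\right)^{N_{k+1}}.
\]
Since $y_j^2\le4n$, the second base is at least $1-C/n$. Thus the right side is bounded below by a positive absolute constant when $N_j\le y_j^2$. It follows that, for an absolute constant $\gamma\in(0,1)$,
\begin{equation}\label{eq:three}
P_++P_-\ge\gamma P_0\quad\text{on }\{N_j\le y_j^2\},\qquad\text{while}\quad P_0(N_j>y_j^2)\le k^{-2}.
\end{equation}
The last bound is Chebyshev's inequality, as $N_j$ has mean $y_j^2/4$ under $P_0$.

\medskip
\noindent\textbf{A property on which the rule fails.} Set $\sigma(0)=\gamma$ and $\sigma(\pm1)=-1$. The function $\chi_\xi=\sum_j\sigma(\xi_j)\tau_j$ is bounded by $1$ in absolute value and is $1/(\pi A)$-Lipschitz. For a distribution $q$, write $z_i=2\sqrt{nq_i}$ and define
\[
U_j(q)=\sum_i\tau_j(z_i)(1+\cos z_i)\ge0,\qquad G_\xi(q)=\sum_{j=1}^k\sigma(\xi_j)U_j(q).
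\]
Since $\sum_iz_i^2=4n$, at most $Ck$ indices have $z_i\ge\pi Ak$. In particular, $\sum_jU_j(q)\le Ck$.

Draw $\xi$ uniformly, and then draw the sample from $p^\xi$. We have $G_\xi(p^\xi)=2\gamma\,|\{j:\xi_j=0\}|$, which has mean $2\gamma k/3$. On the other hand, $U_j(\widehat p)$ depends only on the sample and the randomness of the rule, and lies in $[0,Ck]$. By \eqref{eq:three},
\[
\bE\big[\sigma(\xi_j)U_j(\widehat p)\big]\le Ck\cdot k^{-2}.
\]
Summing over $j$ gives $\bE\,G_\xi(\widehat p)\le C$. We can therefore fix $\xi$ so that $p=p^\xi$ satisfies
\begin{equation}\label{eq:gap}
\bE_p\big[G_\xi(p)-G_\xi(\widehat p)\big]\ge\gamma k/2.
\end{equation}

\noindent\textbf{An estimator.} Let $N_i$ be the count of symbol $i$, and set
\[
\eta(y)=\chi_\xi(y)(1+\sqrt e\cos y),\qquad\widehat G=\sum_i\eta(2\sqrt{N_i}).
\]
The function $\eta$ is $3$-Lipschitz, satisfies $|\eta|\le3$, and vanishes outside $[2\pi Ak,5\pi Ak]$. For an arbitrary $q$, we compare $\bE_q\eta(2\sqrt{N_i})$ with the term $\chi_\xi(z_i)(1+\cos z_i)$ of $G_\xi(q)$.
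\begin{itemize}
\item Let $\pi Ak\le z_i\le6\pi Ak$. By \eqref{eq:clt}, the expectation is $\bE\,\eta(z_i+Z)+o(1)$. Since $\bE\cos(z_i+Z)=e^{-1/2}\cos z_i$, the Lipschitz bound on $\chi_\xi$ shows that the difference is at most $C/A+o(1)$.
\item Let $z_i>6\pi Ak$. The term of $G_\xi(q)$ is zero, and $\eta(2\sqrt{N_i})\ne0$ requires $N_i\le\frac{25}{36}nq_i$. By Chebyshev's inequality, the difference is at most $C/k^2$.
\item Let $z_i<\pi Ak$. The term of $G_\xi(q)$ is zero, and $\eta(2\sqrt{N_i})\ne0$ requires $N_i-nq_i\ge k^2$. The difference is at most $3nq_i/k^4$, and these bounds sum to $o(1)$.
\end{itemize}
At most $Ck$ indices fall in the first two cases. Hence $|\bE_q\widehat G-G_\xi(q)|\le(C/A+o(1))k$, uniformly in $q$ and $\xi$. Fix the absolute constant $A$ so that this is at most $\gamma k/8$ for large $n$.

The property $g(q)=\bE_q\widehat G$ is symmetric and satisfies $|g|\le Ck$. By \eqref{eq:gap}, $\bE_p[g(p)-g(\widehat p)]\ge\gamma k/4$. So $g(p)-g(\widehat p)\ge\gamma k/8$ with probability at least $c$. The map $t\mapsto\eta(2\sqrt t)$ has Lipschitz constant at most $3/(\pi Ak)\le1/k$. Changing one observation therefore changes $\widehat G$ by at most $2/k$. Take
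\[
f=\frac{k}{2n}\,g,\qquad\widehat f=\frac{k}{2n}\,\widehat G.
\]
The first claim of the theorem follows from Lemma \ref{lem:mcd}, and the second from $k^2/n\asymp n^{-1/3}$. \qed

\subsection{Small Failure Probabilities: Proof of Theorem \ref{thm:range}}
Put $\Lambda=\log(2/\delta)$. Let $c_1$ be the constant in Theorem \ref{thm:plugin}, and let $c_0=c_1^2/2$. If $\Lambda\le c_0n^{1/3}$, apply Theorem \ref{thm:plugin} to PML over all distributions on $\{1,\dots,n\}$, with $\varepsilon=c_1n^{-1/3}/2$. Then \eqref{eq:assumption} holds and PML fails with probability at least $c_1$. From now on, assume $c_0n^{1/3}\le\Lambda\le cn+\log2$, with $c$ small.

\medskip
\noindent\textbf{The instance.} Let $h_0=\lceil3n/4\rceil$ and $\theta=h_0/n$. Choose $a<\theta<b$ with
\[
n\,\kl(\theta\|a)=n\,\kl(\theta\|b)=\Lambda,
\]
where $\kl$ is the binary relative entropy. By Pinsker's inequality, $a,b\in[2/3,5/6]$. On this interval $\kl(x\|y)\asymp(x-y)^2$, so $\theta-a\asymp b-\theta\asymp\sqrt{\Lambda/n}$.

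Let $k=\lfloor n^{1/3}/10\rfloor$ and $v_j=j^2/\sum_{i=1}^ki^2$. On $k+1$ symbols, indexed for convenience by $0,\dots,k$, define
\[
p=\big(a,(1-a)v_1,\dots,(1-a)v_k\big),\qquad\calM=\{p\}\cup\{q:\max_iq_i\ge b\}.
\]
Let $f(q)$ be the indicator that $\max_iq_i\ge b$, and let $\varepsilon=1/2$. The estimator returns $1$ if the largest count is at least $h_0$, and $0$ otherwise.

Under any $q\in\calM\setminus\{p\}$, this estimator errs with probability at most $e^{-\Lambda}$, by the Chernoff bound. Under $p$, an error requires the count of symbol $0$ to be at least $h_0$ or at most $n/4$. This has probability at most $e^{-\Lambda}+e^{-n/3}\le\delta$. Thus \eqref{eq:assumption} holds. Under $p$, PML has error $1=2\varepsilon$ whenever some $q\in\calM$ has strictly larger profile likelihood than $p$.

\medskip
\noindent\textbf{The heavy symbol.} Let $B_s$ be the binomial mass function with parameters $(n,s)$. For a small constant $\alpha>0$, let $u=\lfloor\alpha k\sqrt{n/\Lambda}\rfloor$ and $h=h_0-u$. Then $u\to\infty$ and $u=O(n^{2/3})$. Since $B_a(h_0)=B_b(h_0)=e^{-\Lambda}B_\theta(h_0)$, we have
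\[
\frac{B_b(h)}{B_a(h)}=\left(\frac{a(1-b)}{b(1-a)}\right)^u\ge e^{-C\alpha k},\qquad
\frac{B_a(h)}{B_\theta(h)}=e^{-\Lambda}\left(\frac{\theta(1-a)}{a(1-\theta)}\right)^u\ge e^{-\Lambda+c\alpha k}.
\]
Also $B_\theta(h)\ge(n+1)^{-1}e^{-n\,\kl(h/n\|\theta)}\ge(n+1)^{-1}e^{-Cu^2/n}$, and $u^2/n\le\alpha^2k/c_0$. Fixing $\alpha$ small enough, we obtain for large $n$
\begin{equation}\label{eq:heavy}
B_b(h)\ge e^{-k/400}B_a(h),\qquad B_a(h)\ge\delta\exp(cn^{1/3}).
\end{equation}

\noindent\textbf{The light symbols.} Condition on symbol $0$ having count $x_0=h$. The other counts $x_1,\dots,x_k$ are multinomial with probabilities $v_j$ and $m=n-h\in[n/5,n/3]$ trials. We have $\sqrt{mv_j}=Aj$ for a number $A\ge\sqrt{m/k^3}\ge\sqrt{200}$.

Call $j$ \emph{marked} if $1\le|\sqrt{x_j}-Aj|\le2$. By \eqref{eq:clt} and $\bP(2\le|Z|\le4)>0.045$, each $j\ge k/2$ is marked with probability at least $0.04$. The expected number of marked indices is at least $k/50$. So, with probability at least $1/100$, there are at least $k/100$ of them. We show that PML fails on this event.

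Let $\rho(t)=\sum_{j=1}^k\exp(-(\sqrt t-Aj)^2)$. The terms other than a largest one add up to at most $2\sum_{i\ge0}e^{-A^2(i+1/2)^2}<10^{-3}$. Thus $\rho\le1.001$ everywhere, and $\rho(x_j)\le1/2$ for marked $j$. Consequently $\prod_{i=1}^k\rho(x_i)\le e^{-k/200}$.

For $x\ge0$ and $y>0$ we have $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$. Since $\sum_{i=1}^kx_i=\sum_jmv_j=m$, summing over the permutations $\sigma$ of $\{1,\dots,k\}$ gives
\begin{equation}\label{eq:light}
\frac{\sum_\sigma\prod_{i=1}^kv_{\sigma(i)}^{x_i}}{\prod_{i=1}^k(x_i/m)^{x_i}}
\le\sum_\sigma\prod_{i=1}^ke^{-(\sqrt{x_i}-A\sigma(i))^2}\le\prod_{i=1}^k\rho(x_i)\le e^{-k/200},
\end{equation}
with the convention $0^0=1$.

Let $\phi$ be the observed profile, and let $M=n!/\prod_{i=0}^kx_i!$. Then $\bP(p,\phi)\le M\sum_\sigma\prod_{i=0}^kp_{\sigma(i)}^{x_i}$, where $\sigma$ now permutes $\{0,\dots,k\}$. If $\sigma(i)=0$ for some $i\ne0$, exchanging $\sigma(0)$ and $\sigma(i)$ multiplies the term by $(a/p_{\sigma(0)})^{h-x_i}\ge2^{n/3}$. Each permutation that fixes $0$ arises in this way $k$ times. The whole sum is therefore at most twice the sum over permutations that fix $0$. By \eqref{eq:light},
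\[
\bP(p,\phi)\le2e^{-k/200}Ma^h(1-a)^m\prod_{i=1}^k(x_i/m)^{x_i}.
\]
The distribution $q=(b,(1-b)x_1/m,\dots,(1-b)x_k/m)$ belongs to $\calM$ and satisfies
\[
\bP(q,\phi)\ge Mb^h(1-b)^m\prod_{i=1}^k(x_i/m)^{x_i}.
\]
By \eqref{eq:heavy}, $\bP(q,\phi)/\bP(p,\phi)\ge\frac12e^{k/400}>1$. So PML fails with probability at least $B_a(h)/100\ge\delta\exp(cn^{1/3})/100$. \qed

\begin{thebibliography}{ADJOS13}
\bibitem[ADJOS13]{ADJOS13} J.~Acharya, H.~Das, A.~Jafarpour, A.~Orlitsky, and A.~T. Suresh. Tight bounds for universal compression of large alphabets. In \emph{ISIT}, 2013.
\bibitem[ADO12]{ADO12} J.~Acharya, H.~Das, and A.~Orlitsky. Tight bounds on profile redundancy and distinguishability. In \emph{NeurIPS}, 2012.
\bibitem[ADOS17]{ADOS17} J.~Acharya, H.~Das, A.~Orlitsky, and A.~T. Suresh. A unified maximum likelihood approach for estimating symmetric properties of discrete distributions. In \emph{ICML}, 2017.
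\bibitem[BS67]{BS67} M.~Sh. Birman and M.~Z. Solomyak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Mat. Sbornik}, 73, 1967.
\bibitem[CJSS22]{CJSS22} M.~Charikar, Z.~Jiang, K.~Shiragur, and A.~Sidford. On the efficient implementation of high accuracy optimality of profile maximum likelihood. In \emph{NeurIPS}, 2022. arXiv:2210.06728.
\bibitem[Efr65]{Efron65} B.~Efron. Increasing properties of P\'olya frequency functions. \emph{Ann. Math. Statist.}, 36, 1965.
\bibitem[Han21]{Han21} Y.~Han. On the high accuracy limitation of adaptive property estimation. In \emph{AISTATS}, 2021. arXiv:2008.11964.
\bibitem[HLP52]{HLP52} G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya. \emph{Inequalities}. Cambridge University Press, second edition, 1952.
\bibitem[HO19]{HO19} Y.~Hao and A.~Orlitsky. The broad optimality of profile maximum likelihood. In \emph{NeurIPS}, 2019.
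\bibitem[HO20]{HO20} Y.~Hao and A.~Orlitsky. Profile entropy: A fundamental measure for the learnability and compressibility of distributions. In \emph{NeurIPS}, 2020.
\bibitem[HS21]{HS21} Y.~Han and K.~Shiragur. On the competitive analysis and high accuracy optimality of profile maximum likelihood. In \emph{SODA}, pages 1317--1336, 2021. arXiv:2004.03166.
\bibitem[McD89]{McD89} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.
\bibitem[OSVZ04]{OSVZ04} A.~Orlitsky, N.~P. Santhanam, K.~Viswanathan, and J.~Zhang. On modeling profiles instead of values. In \emph{UAI}, 2004.
\bibitem[OSZ04]{OSZ04} A.~Orlitsky, N.~P. Santhanam, and J.~Zhang. Universal compression of memoryless sources over unknown alphabets. \emph{IEEE Trans. Inform. Theory}, 50, 2004.
\bibitem[PP14]{PP14} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.}, 23, 2014.
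\bibitem[Tan22]{Tang22} J.~Tang. Minimax regret on patterns using Kullback--Leibler divergence covering. In \emph{COLT}, 2022.
\end{thebibliography}

\appendix
\section{Auxiliary Lemmas}\label{app:aux}
\begin{lemma}[Majorization and Muirhead's inequality \cite{HLP52}]\label{lem:muirhead}
Let $\phi=\{u_1,\dots,u_K\}$ and $\psi=\{v_1,\dots,v_K\}$ be multisets of positive integers with equal sums. For $1\le m\le K$, the sum of the $m$ largest parts of $\phi$ equals $\min_t(F_\phi(t)+mt)$. We have $\psi\succeq\phi$ if and only if, for every $m$, this sum is at least as large for $\psi$ as for $\phi$. In that case, for all $x_1,\dots,x_K\ge0$,
\[
\sum_\sigma\prod_ix_{\sigma(i)}^{v_i}\ge\sum_\sigma\prod_ix_{\sigma(i)}^{u_i},
\]
where $\sigma$ ranges over the permutations of $\{1,\dots,K\}$.
\end{lemma}

\begin{lemma}[Bounded differences \cite{McD89}]\label{lem:mcd}
If a function $Y$ of $n$ independent variables changes by at most $s/n$ when one variable is changed, then $\bP(|Y-\bE Y|\ge st)\le2e^{-2nt^2}$ for all $t>0$.
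\end{lemma}

The coupling in the next proof is a discrete form of Efron's theorem \cite{Efron65}.

\begin{lemma}[Conditioning on a sum]\label{lem:efron}
Let $X_1,\dots,X_m$ be i.i.d.\ with a positive log-concave mass function on a finite interval $I$ of integers. Let $f:I^m\to\bR$ satisfy $|f(x)-f(y)|\le\sum_i|x_i-y_i|$. Then $g(s)=\bE[f(X)\mid\sum_iX_i=s]$ is $1$-Lipschitz, and for all $\lambda\in\bR$,
\[
\bE\Big[e^{\lambda(f(X)-g(s))}\ \Big|\ \sum_iX_i=s\Big]\le\exp\big(\lambda^2m(|I|-1)^2/2\big).
\]
\end{lemma}
\begin{proof}
We claim that the conditional laws for consecutive feasible sums $s$ and $s+1$ can be coupled so that the second vector is the first with one coordinate increased by one. This is clear for $m=1$.

For $m\ge2$, let $a$ and $b$ be the mass functions of $X_1$ and $Y=X_2+\dots+X_m$. Both are log-concave with interval support, since convolution preserves this property. Given the sum $s$, the law of $X_1$ is proportional to $a(x)b(s-x)$. The ratio $b(s+1-x)/b(s-x)$ is nondecreasing in $x$, with the values $0$ and $\infty$ allowed at the ends. So $X_1$ increases stochastically when $s$ increases by one. By symmetry, so does $Y$. Under the quantile coupling of $X_1$, therefore, one of $X_1$ and $Y$ increases by one and the other is unchanged. The claim follows by induction.

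Iterating, the laws for sums $s$ and $s'$ can be coupled so that $\sum_i|X_i-X_i'|=|s-s'|$. Hence $g$ is $1$-Lipschitz.

Now fix $s$ and reveal the coordinates in order. Given the earlier coordinates, changing $X_i$ by $r$ changes the required sum of the later ones by $-r$. By the coupling, the conditional mean of $f$ changes by at most $2|r|$. Each martingale increment thus has conditional range at most $2(|I|-1)$. By Hoeffding's lemma, its conditional moment generating function is at most $\exp(\lambda^2(|I|-1)^2/2)$. Multiplying the $m$ bounds proves the lemma.
\end{proof}

\section{Proof of Main Lemmas}\label{app:main}
We will use two facts about the cells. If $a_J=\min J$, then
\begin{equation}\label{eq:geometry}
|J|\le\sqrt{a_J},\qquad\sqrt{a_J+|J|}-\sqrt{a_J}\ge1/64.
\end{equation}
We also write $x_\ell=\ell/n^{1/3}$. These numbers form a geometric progression with ratio $2$.

\subsection{Proof of Lemma \ref{lem:budget}}
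Let $J\in\calJ$ and $k=k_J$. An interval that is bisected at depth $j\ge0$ contains more than $4^jk^{1/4}$ parts. So at most $\min\{2^j,k^{3/4}4^{-j}\}$ intervals are bisected at that depth. Use the first bound when $2^j\le k^{1/4}$, and the second otherwise. This gives at most $4k^{1/4}$ bisections, and hence at most $5k^{1/4}$ leaves.

Next, $H_\ell\le n^{1/3}\min\{x_\ell,x_\ell^{-2}\}$, so $\sum_\ell H_\ell\le Cn^{1/3}$.

The band of scale $\ell$ has $3\ell$ cells and contains at most $n/\ell^2$ parts. Since the counts are integers and $x^{3/10}$ is concave,
\[
\sum_{J\text{ in band }\ell}k_J^{3/10}\le\min\Big\{\frac n{\ell^2},\ (3\ell)^{7/10}\Big(\frac n{\ell^2}\Big)^{3/10}\Big\}\le3n^{1/3}\min\{x_\ell^{-2},x_\ell^{1/10}\}.
\]
The singleton cells contribute at most $1023\,n^{3/10}$. Summing over all cells gives $\sum_Jk_J^{3/10}\le Cn^{1/3}$.

If $J$ and $J'$ are neighbors, then $|a_J-a_{J'}|\le8(|J|+|J'|)$. By \eqref{eq:geometry}, this implies $|\sqrt{a_J}-\sqrt{a_{J'}}|\le8$, so each cell has at most $1025$ neighbors. By subadditivity of $x^{3/10}$, we get $\sum_{J\in\calJ}\bar k_J^{3/10}\le Cn^{1/3}$. Finally,
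\[
\lambda_J^2k_J^{1/4}\le(210+2\log\bar k_J)^2\,\bar k_J^{1/4}\le C\bar k_J^{3/10},
\]
which completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:count}}
We count the choices for (i)--(iv) in turn.

(i) The cell counts satisfy $\sum_Jk_Ja_J\le n$. By \eqref{eq:geometry}, the $j$-th cell has $a_J\ge(j/64)^2$. With $z=n^{-2/3}$, the number of count vectors is at most $e^{zn}\prod_J(1-e^{-za_J})^{-1}$. The logarithm of this quantity is at most
\[
zn+\frac{64}{\sqrt z}\int_0^\infty-\log\big(1-e^{-x^2}\big)\,dx\le Cn^{1/3}.
\]

(ii) Fix the cell counts of some profile. Whether an interval is bisected is determined by its count. Each bisection inside $J$ divides that count in one of at most $k_J+1$ ways. By Lemma \ref{lem:budget}, the number of choices is at most $\prod_{J\in\calJ}(k_J+1)^{5k_J^{1/4}}\le\exp(Cn^{1/3})$.

(iii) There are at most $(n+1)^{C\log n}\le\exp(Cn^{1/3})$ choices of band sums.

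(iv) In each band, go through the leaves from right to left. At an empty leaf, $S_I=S_{I^+}$ and there is no choice. At a nonempty leaf $I$ of $J$, the data already chosen confine $S_I=S_{I^+}+s_I$ to an interval of length at most $H_\ell+k_J\ell$. So $\lfloor S_I/H_\ell\rfloor$ has at most $4k_J\ell/H_\ell$ possible values. Band $\ell$ has at most $n/\ell^2$ nonempty leaves. The logarithm of the number of choices is therefore at most
\[
\sum_{J\in\calJ}5k_J^{1/4}\log(4k_J)+\sum_\ell\frac n{\ell^2}\log\frac\ell{H_\ell}.
\]
Lemma \ref{lem:budget} bounds the first sum by $Cn^{1/3}$. In the second, $H_\ell=\ell$ when $x_\ell\le1$, and $\ell/H_\ell\le2x_\ell^3$ otherwise. That sum is at most $n^{1/3}\sum_{\ell:\,x_\ell>1}x_\ell^{-2}\log(2x_\ell^3)\le Cn^{1/3}$. \qed

\subsection{Proof of Lemma \ref{lem:fluct}}
Fix leaf sums that occur in $\calC$. Every multiset that has these leaf sums, the leaf counts of $\calC$, and the same parts below $1024$ as the members of $\calC$, itself belongs to $\calC$. By \eqref{eq:W}, its weight is proportional to
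\[
\prod_{\text{leaves }I}\ \prod_{t\in I}\frac1{(t!)^{\phi_t}\,\phi_t!}.
\]
So the parts in different leaves are conditionally independent, and hence so are the variables $D_J$. The parts in $I$ are distributed as the unordered values of the variables $X_1,\dots,X_{k_I}$ in the definition of $g_{I,t}$, conditioned on their sum.

The sequence $1/u!$ is log-concave, so Lemma \ref{lem:efron} applies. It shows that $g_{I,t}$ is $1$-Lipschitz. For a leaf $I$ of $J$, put $k=k_J$ and $Y_{I,t}=(f_{I,t}-g_{I,t}(s_I))/\ell$. Lemma \ref{lem:efron} and \eqref{eq:leaf} give, for every real $t$,
\[
\bE_\nu\big[e^{\pm\lambda Y_{I,t}}\mid(s_I)\big]\le\exp(\lambda^2k^{1/4}/2).
\]
As functions of $t$, both $f_{I,t}$ and $g_{I,t}(s_I)$ are nonincreasing and $k$-Lipschitz. Their difference is therefore $k$-Lipschitz. Every $t\in I$ lies within $\ell/k$ of one of the points $\min I+i\ell/k$, $0\le i<k$. By Lemma \ref{lem:budget}, $D_J$ is at most $1$ plus the maximum of $|Y_{I,t}|$ over at most $5k^{5/4}$ pairs $(I,t)$. For $\lambda\ge1$, we conclude that
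\[
\bE_\nu\big[e^{\lambda D_J}\mid(s_I)\big]\le10k^{5/4}\exp\big(\lambda+\lambda^2k^{1/4}/2\big)\le\exp\big(9\lambda^2k^{1/4}\big),
\]
as required. \qed

\end{document}
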